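\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{{\mathrm i}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ok}{{\bf k}}
\newcommand{\ap}{{\bf a}^{+}}
\newcommand{\am}{{\bf a}^{-}}

\begin{document}

\title[Irreducibility over an Onsager coideal]
{Irreducibility of tensor products over an Onsager coideal\\
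of a quantum affine algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

We give a necessary and sufficient condition for a tensor product of
fundamental representations of a quantum affine algebra, of any untwisted or
twisted type, to be irreducible over an Onsager coideal.
An arbitrary finite dimensional irreducible module of the coideal may be attached
at the boundary. The condition involves one $K$ matrix for each factor and two
$R$ matrices for each pair of factors. For the fundamental representations of
$U_p(A^{(1)}_{n-1})$ and the spin representations of
$U_p(B^{(1)}_n)$, $U_p(D^{(1)}_n)$, $U_p(D^{(2)}_{n+1})$,
with the coideals of Kuniba, Okado and Yoneyama,
we list all the exceptional spectral parameters.

\section{Introduction}\label{s:int}

An integrable boundary breaks the quantum affine symmetry $U_p$ of the bulk
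down to a coideal subalgebra $\B$, and the $K$ matrix solving the
reflection equation \cite{Ch,Sk} appears as an intertwiner of $\B$ \cite{DM}.
This description depends on $U_p$ modules remaining irreducible
when restricted to $\B$.
Kuniba, Okado and Yoneyama \cite[Thms.~3--5]{KOY} obtained such irreducibility
for a family of Onsager coideals, acting on the fundamental representations of
$U_p(A^{(1)}_{n-1})$ and the spin representations of
$U_p(B^{(1)}_n)$, $U_p(D^{(1)}_n)$, $U_p(D^{(2)}_{n+1})$.
They used it to characterize the matrix product $K$ matrices of \cite{KP1}.
Their result concerns one or two tensor factors with generic spectral parameters,
and it does not say which parameters are exceptional.

In this paper we replace genericity by an exact criterion, for any number of factors
and in every affine type. Let $\B$ be an Onsager coideal, $M$ a finite dimensional
irreducible $\B$ module, and $V_1,\ldots,V_N$ fundamental representations with
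arbitrary spectral parameters. Write $\bar V$ for the twist of $V$ by the
Chevalley involution. We prove that
\[
V_1\ot\cdots\ot V_N\ot M
\]
is irreducible over $\B$ if and only if $V_i\ot V_j$ and $V_i\ot\bar V_j$
are irreducible over $U_p$ for all $i<j$, and each $V_i\ot M$ is irreducible over $\B$.
The last condition is in turn decided by the $K$ matrix $V_i\ot M\to\bar V_i\ot M$.
It must be invertible if $V_i\not\simeq\bar V_i$, and it must come from an isomorphism
of $U_p$ modules if $V_i\simeq \bar V_i$.
For the coideals of \cite{KOY} we make all the conditions explicit.

Let us compare this with earlier work.
Appel and Vlaar \cite{AV1} proved that, in the untwisted types, every
irreducible module is generically irreducible over a quantum symmetric pair subalgebra.
They showed that a pole of a unitary $K$ matrix forces reducibility, and observed
that the converse fails already for $A^{(1)}_1$.
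Generic results are also known for twisted Yangians \cite{Mu} and,
for a Drinfeld type coideal, in category $\mathcal O$ \cite{ALPV}.
For twisted Yangians of classical type, irreducible modules were realized
as images of intertwiners in \cite{KNP}.
Exact criteria for tensor products were obtained in rank one, by
Ito and Terwilliger \cite{IT} for the $q$-Onsager algebra and by Molev \cite{Mo}
for twisted Yangians. To our knowledge no exact criterion was available
for Onsager coideals of higher rank with several factors.
Our theorem is a boundary counterpart of the criterion for $U_p$ modules
conjectured by Akasaka and Kashiwara \cite{AK} and proved in \cite{Kas};
see also \cite{H}.

The proof combines two known ideas.
One is the tensor quasi $K$ matrix \cite{BW,KY,AV2}, whose coefficients lie in $\B$.
The other is to evaluate a monodromy matrix at a point where an $R$ matrix
degenerates, as in \cite{MT,NT,Mu} and in the simple socle theorem of \cite{KKKO}.
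In the presence of a boundary this evaluation produces a scalar factor
which can vanish at irreducible points too.
The main new step is to show that, when the $K$ matrix satisfies the condition above,
this factor is nonzero for at least one of $V$ and $\bar V$.

Section \ref{s:qa} fixes the notation and introduces the $R$ and $K$ matrices.
The main results, Theorems \ref{th:one}, \ref{th:many} and \ref{th:exp},
are stated in Section \ref{s:mr}.
The first two are proved in Section \ref{s:p} and the third in Section \ref{s:ex}.
Section \ref{s:sum} is a summary.

\section{Quantum affine algebras}\label{s:qa}

Let $\kk$ be an algebraic closure of $\C(p)$ and put $\I=\sqrt{-1}$.
Let $\g$ be any affine Lie algebra, with Cartan matrix $(a_{ij})$ and simple roots
$\alpha_i$. Normalize the invariant form so that $(\alpha_i,\alpha_i)\in2\Z_{>0}$,
and set $p_i=p^{(\alpha_i,\alpha_i)/2}$, $\nu_i=(p_i-p_i^{-1})^{-1}$.
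The algebra $U_p=U_p(\g)$ over $\kk$ has generators $e_i,f_i,k_i^{\pm1}$,
subject to the $p$-Serre relations and
\[
[k_i,k_j]=0,\quad k_ie_jk_i^{-1}=p_i^{a_{ij}}e_j,\quad
k_if_jk_i^{-1}=p_i^{-a_{ij}}f_j,\quad [e_i,f_j]=\delta_{ij}\nu_i(k_i-k_i^{-1}).
\]
As in \cite{KOY} the coproduct is
\[
\Delta k_i=k_i\ot k_i,\quad \Delta e_i=1\ot e_i+e_i\ot k_i,\quad
\Delta f_i=f_i\ot1+k_i^{-1}\ot f_i.
\]

\subsection{Representations}
All modules are finite dimensional unless stated otherwise,
and $U_p$ modules are of type 1. Their weights have level zero.
An irreducible module $V$ is {\em real} if $V\ot V$ is irreducible.
It is {\em fundamental} if its dominant extremal weight is a level zero
fundamental weight. Thus the fundamental modules are the $V(\varpi_i)_x$ of
\cite{AK,Kas}, with arbitrary $x\in\kk^\times$.

We use three operations on modules.
The shift $V(z)$ is the pullback of $V$ by the Hopf automorphism
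$e_i\mapsto ze_i$, $f_i\mapsto z^{-1}f_i$ (for all $i$).
The twist $\bar V$ is the pullback by the involution
$e_i\leftrightarrow f_i$, $k_i\mapsto k_i^{-1}$.
The dual $\D V$ comes with $U_p$-linear maps
\[
\ev:\D V\ot V\to\kk,\qquad \coev:\kk\to V\ot\D V,
\]
and $\D^{-1}V$ is the dual on the other side.
The involution reverses the coproduct. Hence
\[
\overline{V(z)}=\bar V(z^{-1}),\qquad
\overline{V\ot W}\simeq\bar W\ot\bar V,\qquad
\overline{\D V}\simeq\D^{-1}\bar V,
\]
and exchanging the components of $\coev$ gives a $U_p$-linear map
$\overline{\coev}:\kk\to\overline{\D V}\ot\bar V$.
If $V$ is real or fundamental, so is $\bar V$.

\subsection{Intertwiner of $U_p$; $R$ matrix}
For irreducible $V$ and $W$, the module $V(z)\ot W$ is irreducible for all but finitely many $z$,
and there is an intertwiner
\[
R_{V,W}(z):V(z)\ot W\to W\ot V(z),
\]
rational in $z$ and unique up to a scalar \cite{Kas,KKOP1}.
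We take its entries to be Laurent polynomials without a common factor.
Then $R_{V,W}(1)\neq0$, and
\begin{equation}\label{uni}
R_{W,V}(z^{-1})R_{V,W}(z)=c_{V,W}(z)\,\mathrm{id}
\end{equation}
for a nonzero Laurent polynomial $c_{V,W}(z)$.
The matrix $R_{V,W}(x/y)$ intertwines $V(x)\ot W(y)$ with $W(y)\ot V(x)$.
If $V\ot W$ is irreducible, then $R_{V,W}(1)$ is an isomorphism.

\subsection{Onsager coideals}
Let $\B\subset U_p$ be the subalgebra generated by
\begin{equation}\label{b}
b_i=f_i+p_ik_i^{-1}e_i+d_ik_i^{-1}\qquad(d_i\in\kk).
\end{equation}
Any other nonzero coefficients of $k_i^{-1}e_i$ can be brought to this form
by rescaling the generators. We have
\begin{equation}\label{Db}
\Delta b_i=(f_i+p_ik_i^{-1}e_i)\ot1+k_i^{-1}\ot b_i.
\end{equation}
So $V\ot M$ is a $\B$ module for any $U_p$ module $V$ and $\B$ module $M$.
The restriction of $V$ to $\B$ is the case $M=\kk$, $b_i\mapsto d_i$.

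We call $\B$ an {\em Onsager coideal} if, for all $i\ne j$, the $p$-Serre polynomial
of degree $2-a_{ij}$ evaluated at $b_i,b_j$ is a linear combination of monomials
of lower degree in the generators (\ref{b}).
This holds in every type when all $d_i=0$ \cite{BB,Ko}.
It also holds for the other values of $d_i$ admitted in \cite{BB},
which are recalled in \cite[Sec.~6.2]{KOY}.
From now on $\B$ is an Onsager coideal.

\subsection{Intertwiner of coideal; $K$ matrix}
\begin{proposition}\label{pr:K}
Let $V$ be an irreducible $U_p$ module and $M$ an irreducible $\B$ module.
Over $\kk(z)$, the $\B$-linear maps $V(z)\ot M\to\bar V(z^{-1})\ot M$
form a one dimensional space, and the nonzero ones are invertible.
\end{proposition}

Results of this kind for the untwisted types are in \cite{AV1,AV2}.
A proof in the present generality is included in Section \ref{s:p}.
We denote by $K_{V,M}(z)$ such a map whose entries are Laurent polynomials
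without a common factor. Then
\[
K_{V,M}(1):V\ot M\to\bar V\ot M
\]
is a nonzero $\B$-linear map, well defined up to a constant.

\subsection{The representations and coideals of \cite{KOY}}\label{ss:koy}
Fix $q$ with $\I qp\in\{1,-1\}$, and write
\[
\g^{\rm tr}=A^{(1)}_{n-1},\quad \g^{1,1}=D^{(2)}_{n+1},\quad \g^{2,1}=B^{(1)}_n,\quad
\g^{1,2}=\tilde B^{(1)}_n,\quad \g^{2,2}=D^{(1)}_n.
\]
Here $\tilde B^{(1)}_n$ is $B^{(1)}_n$ with the nodes numbered in reverse.
We take $n\ge2$ in the first two cases and $n\ge3$ in the others.
One has $p_i=p^2$, except that $p_0=p^r$ and $p_n=p^{r'}$ for $\g^{r,r'}$.

Let $\sV_x=(\kk^2)^{\ot n}$, with basis
$v_\gamma=v_{\gamma_1}\ot\cdots\ot v_{\gamma_n}$ ($\gamma\in\{0,1\}^n$),
and put $|\gamma|=\sum_j\gamma_j$.
Let $\sigma^+v_0=v_1$, $\sigma^-v_1=v_0$ and $\sigma^+v_1=\sigma^-v_0=0$.
The action is given by $e_j=\sigma^-_j\sigma^+_{j+1}$ for $0<j<n$ and
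\[
e_0=\begin{cases}x\,\sigma_n^-\sigma_1^+&(\g^{\rm tr}),\\
x\,\sigma_1^+&(r=1),\\ x^2\sigma_1^+\sigma_2^+&(r=2),\end{cases}
\qquad
e_n=\begin{cases}\sigma_n^-&(r'=1),\\ \sigma_{n-1}^-\sigma_n^-&(r'=2).\end{cases}
\]
The operator $f_i$ is the transpose of $e_i$ with $x$ replaced by $x^{-1}$.
The operator $k_i$ is $p_i$ on the image of $e_i$, $p_i^{-1}$ on the image of $f_i$,
and $1$ on the remaining basis vectors.

The following submodules $\sY_x$ are fundamental:
$\sV^m_x$, spanned by the $v_\gamma$ with $|\gamma|=m$ ($0<m<n$), for $\g^{\rm tr}$;
$\sV^\pm_x$, spanned by those with $(-1)^{|\gamma|}=\pm1$, for $\g^{2,2}$;
and $\sV_x$ itself in the other cases.
We identify $\overline{\sV_x}$ with $\sV_{x^{-1}}$ by exchanging $v_0$ and $v_1$ in every component.
Then $\overline{\sY_x}=\sY^\vee_{x^{-1}}$, where
\[
(\sV^m)^\vee=\sV^{n-m},\qquad(\sV^\sigma)^\vee=\sV^{(-1)^n\sigma},\qquad\sV^\vee=\sV.
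\]
This twist is the $\ast$-dual of \cite{KOY}.

In these cases we take $d_i=(q+q^{-1})^{-1}$ whenever $p_i=p^2$, and
\begin{equation}\label{dd}
d_0=\frac{a-a^{-1}}{p-p^{-1}}\quad(r=1),\qquad
d_n=\frac{a'-a'^{-1}}{p-p^{-1}}\quad(r'=1).
\end{equation}
We set $a=1$ if $r=2$ and $a'=1$ if $r'=2$.
Otherwise $a,a'\in\kk^\times$ are arbitrary, subject to $a'^2\notin-q^{2\Z}$.
These values satisfy the conditions in \cite[Sec.~6.2]{KOY}.
For $\g^{\rm tr}$ we get the coideal $\B^{\rm tr}$ of \cite{KOY}.
Their nine coideals $\B^{r,r'}_{k,k'}$, in the gauge $s=s'=q^{1/2}$, are obtained by taking
$a=-\I q^{1/2}$ for $k=1$ and $a=1$ for $k=2$, and likewise $a'$ according to $k'$.
A change of $s$ amounts to conjugating $\sV_x$ by a constant diagonal matrix,
and does not affect irreducibility.

\section{Main result}\label{s:mr}

\subsection{Summary of known results}
We need the following facts about $U_p$ modules.
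Put $\langle m\rangle=\min(m,n-m)$.

\begin{theorem}\label{th:known}
Let $V$ and $W$ be fundamental modules, in any affine type.
\begin{enumerate}
\item[(a)] $V$ is real, and $c_{V,\D^{\pm1}V}(z)$ has a simple zero at $z=1$.
\item[(b)] If $V\not\simeq W$, at least one of $V\ot\D^{-1}W$ and
$W\ot\D^{-1}V$ is irreducible.
\item[(c)] For the modules of Section \ref{ss:koy}, $\sY_x\ot\sY'_y$ is reducible
over $U_p$ exactly when $x/y\in\cZ(\sY,\sY')$, where
\begin{align*}
\g^{\rm tr}:&\quad\cZ(\sV^m,\sV^{m'})=\{q^{\pm2(|m-m'|+2j)}\mid
1\le j\le\min(\langle m\rangle,\langle m'\rangle)\},\\
\g^{1,1}:&\quad\cZ(\sV,\sV)=\{-q^{\pm2j}\mid1\le j\le n\},\\
\g^{2,1},\g^{1,2}:&\quad\cZ(\sV,\sV)=\{z\mid z^2=-q^{\pm(4j-2)},\ 1\le j\le n\},\\
\g^{2,2}:&\quad\cZ(\sV^\sigma,\sV^{\sigma'})=
\{z\mid z^2=q^{\pm4j},\ 1\le j<n,\ (-1)^{j-1}=\sigma\sigma'\}.
\end{align*}
\end{enumerate}
\end{theorem}

In the language of \cite[Secs.~5, 6]{KKOP2}, (a) holds because fundamental modules
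are root modules. Statement (b) holds because two distinct fundamental modules
form an unmixed pair in at least one order. Indeed, those in one connected component
are the affine cuspidal modules of a Q-datum, and those in different components have
irreducible tensor products.
Both statements can also be read from the denominators of the normalized $R$ matrices,
tabulated in \cite[App.~A]{KKOP1}.
Statement (c) is the pole criterion of \cite{AK,Kas} applied to that table;
see also \cite{DO,O,Oh}. The parameter $p$ here is inverse to the one in \cite{KKOP1},
up to a power fixed by the normalization of the form.

\subsection{Irreducibility criterion}
Call a real module $V$ {\em admissible} if one of the following holds:
\begin{enumerate}
\item[(A)] $V\not\simeq\bar V$, and at least one of $V\ot\D^{-1}\bar V$ and
$\bar V\ot\D^{-1}V$ is irreducible;
\item[(B)] $V\simeq\bar V$, and $c_{V,\D^{-1}V}(z)$ has a simple zero at $z=1$.
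\end{enumerate}
By Theorem \ref{th:known} (a), (b), {\em every fundamental module is admissible}.
Moreover, if $V$ is any nontrivial real module, for instance a Kirillov--Reshetikhin module,
then $V(x)$ satisfies (A) for all but finitely many $x$.

\begin{theorem}\label{th:one}
Let $\B$ be an Onsager coideal of any affine type, $M$ an irreducible $\B$ module
and $V$ an admissible $U_p$ module.
\begin{enumerate}
\item[(i)] If $V\not\simeq\bar V$, then $V\ot M$ is irreducible over $\B$
if and only if $K_{V,M}(1)$ is invertible.
\item[(ii)] If $V\simeq\bar V$, then $V\ot M$ is irreducible over $\B$
if and only if $K_{V,M}(1)=\iota\ot1$ for an isomorphism
$\iota:V\to\bar V$ of $U_p$ modules.
\end{enumerate}
\end{theorem}

Case (ii) accounts for the reducibility that poles of the $K$ matrix do not detect.

\begin{theorem}\label{th:many}
Let $\B$ and $M$ be as in Theorem \ref{th:one}.
Let $V_1,\ldots,V_N$ be irreducible $U_p$ modules, of which
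$V_1,\ldots,V_{N-1}$ are admissible.
Then $V_1\ot\cdots\ot V_N\ot M$ is irreducible over $\B$ if and only if
\begin{enumerate}
\item[(i)] $V_i\ot M$ is irreducible over $\B$ for all $i$, and
\item[(ii)] $V_i\ot V_j$ and $V_i\ot\bar V_j$ are irreducible over $U_p$ for all $i<j$.
\end{enumerate}
\end{theorem}

\subsection{Exceptional spectral parameters}
For the modules of Section \ref{ss:koy} put
\[
\E_0=\bigl\{q^{n-1-2j}y\ \big|\ 0\le j<n,\ \
y\in\{aa',\,-a/a',\,-a'/a,\,1/(aa')\}\bigr\},
\]
and define finite sets $\E(\sY)$ by
\begin{align*}
\g^{\rm tr}:&\quad\E(\sV^m)=\{q^{\pm(n-2j)}\mid0\le j<\langle m\rangle\}
\cup\{-1\ \text{if}\ n=2m\},\\
\g^{1,1}:&\quad\E(\sV)=\E_0,\\
\g^{2,1},\g^{1,2}:&\quad\E(\sV)=\E_0\cup\{\pm\I\},\\
\g^{2,2}:&\quad\E(\sV^\sigma)=
\{z\mid z^2=q^{\pm2(n-1-2j)},\ 0\le j<\tfrac{n-1}2\}
\cup\{\pm\I\ \text{if $n$ is even}\}.
\end{align*}

\begin{theorem}\label{th:exp}
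Let $\B$ and $\sY^{(1)},\ldots,\sY^{(N)}$ be as in Section \ref{ss:koy}, and let
$x_1,\ldots,x_N\in\kk^\times$. The module
$\sY^{(1)}_{x_1}\ot\cdots\ot\sY^{(N)}_{x_N}$ is irreducible over $\B$
if and only if
\[
x_i\notin\E(\sY^{(i)}),\qquad
x_i/x_j\notin\cZ(\sY^{(i)},\sY^{(j)}),\qquad
x_ix_j\notin\cZ(\sY^{(i)},\sY^{(j)\vee})
\]
for all $i$ and all $i<j$, respectively.
\end{theorem}

For example, over $\B^{1,1}_{1,1}\subset U_p(D^{(2)}_{n+1})$ the product
$\sV_{x_1}\ot\cdots\ot\sV_{x_N}$ is reducible exactly when
some $x_i=-q^{l}$ with $|l|\le n$, or
some $x_ix_j^{\pm1}=-q^{2l}$ with $i<j$ and $1\le|l|\le n$.
The irreducibility statements of \cite[Thms.~3--5]{KOY} are the cases $N\le2$
with generic parameters. Our proof does not use them.

\section{Proof}\label{s:p}

\subsection{Existence}
Let $U^+$ be the subalgebra generated by the $e_i$, and let $U^+_l$ be spanned by the
monomials of length $l$. The element in the next lemma is the tensor quasi
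$K$ matrix of \cite{BW,KY,AV2}. We construct it along the lines of \cite{KY},
in a way that covers all our parameters $d_i$.

\begin{lemma}\label{le:Th}
There is a formal sum $\Theta=\sum_{l\ge0}\Theta_l$, with
$\Theta_l\in U^+_l\ot\B$ and $\Theta_0=1\ot1$, such that for all $i$
\begin{equation}\label{Th}
\Theta\,\Delta b_i=\bigl((f_i+p_ie_ik_i)\ot1+k_i\ot b_i\bigr)\Theta.
\end{equation}
\end{lemma}

\begin{proof}
Define $\partial_i,\partial_i'$ on $U^+$ by
\begin{equation}\label{par}
[x,f_i]=k_i\,\partial_i(x)-\partial_i'(x)\,k_i^{-1}.
\end{equation}
For $x$ of weight $\mu$ one has
\begin{align}
\partial_i(e_jx)&=p^{-(\alpha_i,\alpha_j)}e_j\partial_ix+\delta_{ij}\nu_ix,\label{p1}\\
\partial_i(xe_j)-(\partial_ix)e_j&=\partial'_i(e_jx)-e_j\partial'_ix
=\delta_{ij}\nu_ip^{-(\alpha_i,\mu)}x.\label{p2}
\end{align}
There is a nondegenerate symmetric form on $U^+$, with orthogonal weight spaces and $(1,1)=1$,
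for which $\partial_i$ and $\partial'_i$ are adjoint to left and right multiplication
by $e_i$, respectively \cite[Ch.~1, 3.1.6, 33.1.3]{L}.
In particular $\partial_i\partial'_j=\partial'_j\partial_i$. Put
\[
L_ix=e_ix-p_i^{-1}\partial_ix,\qquad L'_ix=xe_i-p_i^{-1}\partial'_ix.
\]
By (\ref{p2}) we have $L_iL'_j=L'_jL_i$.

We claim that $b_i\mapsto L_i$ defines an (infinite dimensional) representation of $\B$ on $U^+$.
Let $\mathcal P\supset\B$ be the algebra generated by the
$u_i=p_ik_i^{-1}e_i$, $k_i^{-1}$ and $f_i$. In it,
\[
f_iu_j=p^{-(\alpha_i,\alpha_j)}u_jf_i-\delta_{ij}p_i^{-1}\nu_i(1-k_i^{-2}).
\]
The triangular decomposition of $U_p$ identifies the left module
$\mathcal P/\sum_i(\mathcal Pf_i+\mathcal Pk_i^{-1})$ with $U^+$, through
$u_{i_1}\cdots u_{i_l}\leftrightarrow e_{i_1}\cdots e_{i_l}$.
On this module $u_i$ acts as left multiplication by $e_i$ and $k_i^{-1}$ acts as $0$.
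Comparing the last display with (\ref{p1}), we see that $f_i$ acts as $-p_i^{-1}\partial_i$.
This proves the claim.

The map $b\mapsto b\cdot1$ sends $b_{i_1}\cdots b_{i_l}$ to
$e_{i_1}\cdots e_{i_l}$ plus terms of lower degree.
So it maps the span $\B_{\le l}$ of the monomials of degree at most $l$ onto $U^+_{\le l}$.
Since $\B$ is an Onsager coideal, its associated graded algebra satisfies the Serre relations,
whence $\dim\B_{\le l}\le\dim U^+_{\le l}$. The map is therefore bijective.
Let $\theta:U^+\to\B$ be its inverse. Then
\[
\theta(L_ix)=b_i\theta(x),\qquad\theta(L'_ix)=\theta(x)b_i.
\]
The second equality holds because $L'_i(b\cdot1)=b\cdot(L'_i1)=b\cdot e_i=(bb_i)\cdot1$.

Set $\Theta=\sum_sx^s\ot\theta(x_s)$, where $\{x_s\}$ and $\{x^s\}$ are dual
homogeneous bases of $U^+$.
Passing to the adjoints of $L_i$ and $L'_i$ gives
\[
(\partial_i\ot1)\Theta=(p_i^{-1}e_i\ot1+1\ot b_i)\Theta,\qquad
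(\partial'_i\ot1)\Theta=\Theta(p_i^{-1}e_i\ot1+1\ot b_i).
\]
Inserting these into (\ref{par}), we obtain
\[
[\Theta,f_i\ot1]=(p_ie_ik_i\ot1+k_i\ot b_i)\Theta
-\Theta(p_ik_i^{-1}e_i\ot1+k_i^{-1}\ot b_i).
\]
By (\ref{Db}) this is (\ref{Th}).
\end{proof}

On a $U_p$ module $X$, let $\xi$ act as $p^{-(\mu,\mu)/2}$ in weight $\mu$.
This makes sense because the weights have level zero.
One has $\xi f_i\xi^{-1}=p_ik_if_i$ and $\xi(p_ie_ik_i)\xi^{-1}=e_i$.
Hence for any $\B$ module $M$ the invertible series
\begin{equation}\label{S}
S_{X,M}(z)=(\xi\ot1)\sum_{l\ge0}z^l\Theta_l:\quad
X(z)\ot M\to\bar X(z^{-1})\ot M
\end{equation}
is $\B$-linear. Its coefficients lie in $\End(X)\ot\B$,
so they preserve $X\ot W$ for every submodule $W\subset M$.

\subsection{Uniqueness}
The next lemma is proved by expanding at $z=0$, a device also used in \cite{KOY,AV1}.

\begin{lemma}\label{le:End}
Let $X$ be an irreducible $U_p$ module and $F\supset\kk$ a field.
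Let $M$ be a $\B$ module over $F$ whose endomorphisms are scalars.
Then the endomorphisms of the $\B$ module $X(z)\ot M$ over $F((z))$ are scalars.
\end{lemma}

\begin{proof}
We first show that any $g\in\End(X)$ commuting with all the $f_i$ is a scalar.
The adjoint action for the opposite coproduct makes $\End(X)$ a $U_p$ module:
\[
k_i\cdot g=k_igk_i^{-1},\qquad f_i\cdot g=(f_ig-gf_i)k_i,\qquad
e_i\cdot g=e_ig-k_igk_i^{-1}e_i.
\]
We may assume that $g\neq0$ has a weight $\mu$.
Since $f_i\cdot g=0$, we have $(\alpha_i,\mu)\le0$ for all $i$.
As $\mu$ has level zero, all these numbers vanish, and so $e_i\cdot g=0$.
Thus $g$ commutes with $U_p$, and it is a scalar.

Now suppose that $X(z)\ot M$ has a nonscalar endomorphism $T$.
We may assume that $T=T_0+zT_1+\cdots$ has trace zero and $T_0\ne0$.
By (\ref{Db}), $zb_i$ acts as $f_i\ot1+z\,k_i^{-1}\ot b_i+O(z^2)$.
The constant term of $[T,zb_i]=0$ gives $T_0=1\ot g$ with $g\in\End(M)$.
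The next term gives
\[
[T_1,f_i\ot1]+k_i^{-1}\ot[g,b_i]=0.
\]
Take the partial trace over $X$. The first summand drops out, and
$\Tr_X(k_i^{-1})$ is a sum of powers of $p$, hence nonzero.
So $g$ commutes with every $b_i$ and is a scalar.
Since $T_0$ has trace zero, $T_0=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:K}]
By Lemma \ref{le:End}, the $\B$-linear maps over $\kk((z))$ are the multiples of
$S_{V,M}(z)$. They are the solutions of linear equations with coefficients in $\kk(z)$,
so the solution space over $\kk(z)$ is one dimensional too.
\end{proof}

The next lemma says that Sklyanin's double row monodromy matrix preserves submodules
at all values of the parameter.

\begin{lemma}\label{le:T}
Let $X,V$ be irreducible $U_p$ modules, $M$ an irreducible $\B$ module, and
$W\subset V\ot M$ a $\B$ submodule. Then the map
\[
T=(R_{V,\bar X}(1)\ot1)(1\ot K_{X,M}(1))(R_{X,V}(1)\ot1):\
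X\ot V\ot M\to\bar X\ot V\ot M
\]
sends $X\ot W$ into $\bar X\ot W$.
\end{lemma}

\begin{proof}
Consider the $\B$-linear map
\[
T(z,x)=(R_{V,\bar X}(xz)\ot1)(1\ot K_{X,M}(z))(R_{X,V}(z/x)\ot1)
\]
from $X(z)\ot V(x)\ot M$ to $\bar X(z^{-1})\ot V(x)\ot M$.
Its entries are Laurent polynomials in $z$ and $x$.
By Lemma \ref{le:End}, the endomorphisms of $V(x)\ot M$ over $\kk(x)$ are scalars.
A second application of the lemma, with $F=\kk(x)$, gives
\[
T(z,x)=g(z,x)\,S_{X,V(x)\ot M}(z)
\]
for a scalar $g(z,x)$.
The series $S_{X,V(x)\ot M}(z)$ and its inverse have entries in $\kk[x^{\pm1}][[z]]$.
Hence $g\in\kk[x^{\pm1}]((z))$, and we may put $x=1$.
By the remark after (\ref{S}), every coefficient of the Laurent polynomial $T(z,1)$
sends $X\ot W$ into $\bar X\ot W$. So does $T=T(1,1)$.
\end{proof}

\subsection{The socle of $V\ot M$}
\begin{proposition}\label{pr:soc}
Let $V$ be a real $U_p$ module and $M$ an irreducible $\B$ module.
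Assume one of the following:
\begin{enumerate}
\item[(a)] $V\ot\D^{-1}\bar V$ is irreducible;
\item[(b)] $V$ satisfies {\rm(B)}, and $K_{\bar V,M}(1)=\iota\ot1$
for an isomorphism $\iota:\bar V\to V$ of $U_p$ modules.
\end{enumerate}
Then every nonzero $\B$ submodule of $V\ot M$ contains the image of $K_{\bar V,M}(1)$.
\end{proposition}

\begin{proof}
Put $X=\D V$, so that $\bar X\simeq\D^{-1}\bar V$.
Since $V$ is real, adjunction gives
\begin{equation}\label{rk1}
\Hom_{U_p}(X\ot V,V\ot X)\simeq\End_{U_p}(V\ot V)=\kk.
\end{equation}
We may therefore normalize $R_{X,V}(1)=\coev\circ\ev$.
Define two $\B$-linear maps:
\begin{align*}
t(z)&=(1\ot K_{X,M}(z))(\coev\ot1):\ M\to V(z)\ot\bar X(z^{-1})\ot M,\\
\kappa(z)&=(1\ot K_{\bar V,M}(z^{-1}))(\overline{\coev}\ot1):\
M\to\bar X(z^{-1})\ot V(z)\ot M.
\end{align*}
They correspond by adjunction to $K_{X,M}(z)$ and $K_{\bar V,M}(z^{-1})$,
so $t(1)\ne0$ and $\kappa(1)\neq0$.
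By Proposition \ref{pr:K} and the same adjunction, $\kappa(z)$ spans the space of
$\B$-linear maps with its source and target. Hence
\begin{equation}\label{cross}
(R_{V,\bar X}(z^2)\ot1)\,t(z)=\varphi(z)\,\kappa(z)
\end{equation}
for a rational function $\varphi(z)$ which is regular at $z=1$.

We claim that $\varphi(1)\ne0$.
Under (a) this is immediate, since $R_{V,\bar X}(1)$ is invertible and $t(1)\ne0$.

Assume (b). Then $\kappa(1)=\jmath\ot1$, where
$\jmath=(1\ot\iota)\,\overline{\coev}:\kk\to\bar X\ot V$.
Apply the twist to (\ref{rk1}) and use $V\simeq\bar V$.
It follows that every nonzero $U_p$-linear map $V\ot\bar X\to\bar X\ot V$
has image $\jmath(\kk)$. This applies to $R_{V,\bar X}(1)$.
By (B) and (\ref{uni}) we have $R_{\bar X,V}(1)R_{V,\bar X}(1)=0$, and therefore
\begin{equation}\label{van}
(R_{\bar X,V}(1)\ot1)\,\kappa(1)=0.
\end{equation}
Now apply $R_{\bar X,V}(z^{-2})\ot1$ to (\ref{cross}):
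\[
c_{V,\bar X}(z^2)\,t(z)=\varphi(z)\,(R_{\bar X,V}(z^{-2})\ot1)\,\kappa(z).
\]
By (B) the left side vanishes at $z=1$ to order exactly one.
By (\ref{van}) the factor following $\varphi(z)$ already vanishes there.
Hence $\varphi(1)\neq0$, as claimed.

Let $W\subset V\ot M$ be a nonzero submodule.
The pairing $\ev$ is nondegenerate, so $(\ev\ot1)(X\ot W)$ is a nonzero submodule of $M$.
It thus equals $M$. The map $T$ of Lemma \ref{le:T} is
\[
T=(R_{V,\bar X}(1)\ot1)\,t(1)\,(\ev\ot1)=\varphi(1)\,\kappa(1)\,(\ev\ot1).
\]
Since $\varphi(1)\neq0$, the lemma gives $\kappa(1)M\subset\bar X\ot W$.
Finally,
$\kappa(1)m=\sum_sx^s\ot K_{\bar V,M}(1)(v_s\ot m)$
for suitable bases $\{x^s\}$ of $\bar X$ and $\{v_s\}$ of $\bar V$.
Hence the image of $K_{\bar V,M}(1)$ lies in $W$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{th:one}]
Suppose that $V\ot M$ is irreducible.
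Then $K_{V,M}(1)$ is injective, being nonzero, and hence invertible.
If $V\simeq\bar V$, Schur's lemma shows that it has the form $\iota\ot1$.

Conversely, suppose that the stated condition holds.
By Lemma \ref{le:End} the product $K_{\bar V,M}(z^{-1})K_{V,M}(z)$ is a scalar.
It is nonzero at $z=1$, because $K_{V,M}(1)$ is invertible and $K_{\bar V,M}(1)\ne0$.
So $K_{\bar V,M}(1)$ is a nonzero multiple of $K_{V,M}(1)^{-1}$,
and $V\ot M\simeq\bar V\ot M$.
In case (i), by (A), we may interchange $V$ and $\bar V$ if necessary so that
hypothesis (a) of Proposition \ref{pr:soc} holds.
In case (ii), hypothesis (b) holds.
As $K_{\bar V,M}(1)$ is surjective, $V\ot M$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:many}]
Suppose that $V_1\ot\cdots\ot V_N\ot M$ is irreducible.
Then $V_1\ot\cdots\ot V_N$ is irreducible over $U_p$, and so is the product of any two
adjacent factors. Their $R$ matrix at $z=1$ is an isomorphism.
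Repeating this, we can permute the factors arbitrarily without changing the module.
Thus every $V_i\ot V_j$ is irreducible.
Moving $V_j$ next to $M$ shows that $V_j\ot M$ is irreducible, so that
$K_{V_j,M}(1)$ identifies it with $\bar V_j\ot M$.
We may therefore replace $V_j$ by $\bar V_j$, and $V_i\ot\bar V_j$ is irreducible as well.

For the converse, first let $N=2$. Write $V=V_1$, $V'=V_2$ and $M'=V'\ot M$.
By assumption $M'$ is irreducible, and so are $V\ot V'$ and
$V'\ot\bar V\simeq\overline{V\ot\bar V'}$. The $\B$-linear map
\[
(R_{V',\bar V}(z)\ot1)(1\ot K_{V,M}(z))(R_{V,V'}(z)\ot1):\
V(z)\ot M'\to\bar V(z^{-1})\ot M'
\]
is thus a product of three maps which are invertible at $z=1$.
By Proposition \ref{pr:K}, its value at $z=1$ is a nonzero multiple of $K_{V,M'}(1)$.
So $K_{V,M'}(1)$ is invertible.

If $V\simeq\bar V$, then $K_{V,M}(1)=\iota\ot1$.
The value above is then $\psi\ot1_M$ for an isomorphism
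$\psi:V\ot V'\to\bar V\ot V'$ of irreducible $U_p$ modules.
By Schur's lemma $\psi$ is a multiple of $\iota\ot1_{V'}$.
In either case Theorem \ref{th:one} shows that $V\ot M'$ is irreducible.

For $N>2$ put $M'=V_N\ot M$. By the case $N=2$, each $V_i\ot M'$ with $i<N$
is irreducible. Now apply induction to $V_1,\ldots,V_{N-1}$ and $M'$.
\end{proof}

\section{Determination of the exceptional sets}\label{s:ex}

By Theorem \ref{th:many} and Theorem \ref{th:known} (c), it suffices to prove
Theorem \ref{th:exp} for $N=1$.
The single modules occurring here are closely related to modules of the affine and
two boundary Temperley--Lieb algebras, whose reducibility was studied in \cite{GL,dGN}.
We give direct proofs from Theorem \ref{th:one}.

Two remarks prepare its application.
First, $\sV_x(z)$ is conjugate to $\sV_{xz^c}$, for a positive integer $c$,
by a diagonal matrix whose entries are powers of $z$.
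So if $\sK(z):\sY_z\to\sY^\vee_{z^{-1}}$ is any nonzero rational intertwiner of $\B$,
then $K_{\sY_x,\kk}(1)$ is a multiple of the leading Laurent coefficient
of $\sK(z)$ at $z=x$. We denote this coefficient by $\sK_x$.

Second, the weights of $\sY_x$ have multiplicity one, so an isomorphism of
$U_p$ modules $\sY_x\to\sY'_y$ requires $\sY=\sY'$ and is diagonal.
The formulas for $e_i$ then give the following list of such isomorphisms, up to scalars.
They are the identity for $y=x$; the identity for $y=-x$ when $r=2$;
and $\Pi:v_\gamma\mapsto(-1)^{|\gamma|}v_\gamma$ for $y=-x$ when $(r,r')=(1,2)$.

In both subsections we use the vector $\varsigma=v_0\ot v_1-q^{-1}v_1\ot v_0$.

\subsection{Fundamental representations of $U_p(A^{(1)}_{n-1})$}
Let ${\bf a}^\pm$ and $\ok=q^{\bf h}$ be the $q$-boson operators, with
\[
\ok\,{\bf a}^\pm=q^{\pm1}{\bf a}^\pm\ok,\quad\ap\am=1-\ok^2,\quad
\am\ap=1-q^2\ok^2,\quad\Tr(z^{\bf h}\ok^j)=\frac1{1-zq^j}.
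\]
Put $G^0_0=\ap$, $G^1_1=\am$ and $G^1_0=G^0_1=\I q^{1/2}\ok$.
Fix $m$ and let $l=\langle m\rangle$.
By \cite[Prop.~7]{KOY}, rewritten with our identification of $\overline{\sV_z}$,
the formula
\[
\sK^m(z)v_\gamma=\frac{1-zq^{n-2l}}{(\I q^{1/2})^{n-2l}}
\sum_{|\gamma'|=n-m}
\Tr\bigl(z^{\bf h}G^{\gamma'_1}_{\gamma_1}\cdots G^{\gamma'_n}_{\gamma_n}\bigr)v_{\gamma'}
\]
defines an intertwiner $\sV^m_z\to\sV^{n-m}_{z^{-1}}$ of $\B$.

A word under the trace has $j$ letters $\ap$, $j$ letters $\am$ and $n-2j$ letters $\ok$,
and the possible values of $j$ are exactly $0,\ldots,l$.
The word is a nonzero multiple of $\ok^{n-2j}$ times a polynomial in $\ok^2$
of degree at most $j$ with constant term $1$.
Hence the poles of $\sK^m(z)$ in $\kk^\times$ are exactly
$z=q^{-(n-2j)}$, $0\le j<l$.

The boson relations give
\[
\sum_{c,c'}\bigl(G_0^cG_1^{c'}-q^{-1}G_1^cG_0^{c'}\bigr)\,v_c\ot v_{c'}=1\cdot\varsigma.
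\]
Put $w_m=\varsigma^{\ot l}\ot v_c^{\ot(n-2l)}\in\sV^m$, with $c=0$ if $m\le n/2$
and $c=1$ otherwise. The last identity yields $\sK^m(z)w_m=w_{n-m}$.
The product $\sK^{n-m}(z^{-1})\sK^m(z)$ is a scalar by Lemma \ref{le:End},
so it equals $1$.

If $\sK^m(z)$ has a pole at $x$, then $\sK^m_x$ kills $w_m$.
If it does not, then $\sK^m_x=\sK^m(x)$, which is invertible exactly when
$\sK^{n-m}(z^{-1})$ is regular at $x$.
Thus $\sK^m_x$ is invertible if and only if $x\neq q^{\pm(n-2j)}$ for $0\le j<l$.

Case (ii) of Theorem \ref{th:one} occurs only for $n=2m$ and $x=\pm1$,
where $\iota$ must be a scalar.
At $z=1$ only the constant terms of the words contribute.
These are $1$ for $\gamma'=\gamma$ and $0$ otherwise, so $\sK^m(1)=\mathrm{id}$.
At $z=-1$, the off-diagonal entry with $\gamma'_i=1-\gamma_i$ for all $i$ is
$2(\I q^{1/2})^n/(1+q^n)\neq0$, so $\sK^m(-1)$ is not a scalar.
This proves the assertion for $\g^{\rm tr}$.

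\subsection{Spin representations}
On $\sV_z$ we have $b_j=t_j+(q+q^{-1})^{-1}$ for $0<j<n$.
Here $t_j$ acts on the components $j,j+1$ by
\begin{equation}\label{t}
(v_0+yv_1)\ot(v_0+y'v_1)\mapsto(y-qy')\,\varsigma.
\end{equation}
Let $A$ and $A'$ denote the two fractions in (\ref{dd}), for all $r,r'$.
Define matrices in the basis $v_0,v_1$ by
\[
\tau_0(z)=\begin{pmatrix}Ap&z^{-1}\\z&Ap^{-1}\end{pmatrix},\qquad
\tau_n=\begin{pmatrix}A'p^{-1}&1\\1&A'p\end{pmatrix},
\]
and let them act on the first and the last component, respectively.
If $r=1$, then $b_0=\tau_0(z)$. If $r=2$, then $A=0$ and $b_0=\tau_0(z)b_1\tau_0(z)$.
In the same way $b_n=\tau_n$ or $b_n=\tau_nb_{n-1}\tau_n$.
So the action of $\B$ is expressed through $\tau_0(z),t_1,\ldots,t_{n-1},\tau_n$.

We use a path basis of the kind introduced in \cite{dGN}.
For $h\in\Z$ put $u_h=a'q^h$ and
\[
\phi_+(h)=v_0+u_hv_1,\qquad\phi_-(h)=v_0-u_h^{-1}v_1.
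\]
Since $u_h^2\ne-1$, these form an orthogonal basis for the standard bilinear form on $\kk^2$.
Hence the vectors
\[
w_\varepsilon=\bigotimes_{j=1}^n\phi_{\varepsilon_j}(\varepsilon_{j+1}+\cdots+\varepsilon_n)
\qquad(\varepsilon\in\{\pm1\}^n)
\]
form a basis of $\sV_z$.
Let $W_l$ be the span of the $w_\varepsilon$ with $l$ plus signs, and let $P_l$
be the corresponding projector. Set
\begin{align*}
g_l(z)&=uz-(uz)^{-1}+a-a^{-1}=\frac{(uz+a)(uz-a^{-1})}{uz}
\qquad(u=u_{2l-n+1},\ 0\le l<n),\\
\rho_l(z)&=\prod_{0\le j<l}g_j(z^{-1})\prod_{l\le j<n}g_j(z)\qquad(0\le l\le n).
\end{align*}
The zeros of $\prod_lg_l(z)g_l(z^{-1})$ are exactly the points of $\E_0$.
Spectral decompositions of the following type were conjectured in \cite{KP2}
for the coideals of \cite{KOY}.

\begin{lemma}\label{le:sp}
The operator $\sK(z)=\sum_{l=0}^n\rho_l(z)P_l$ commutes with
$t_1,\ldots,t_{n-1},\tau_n$ and satisfies $\sK(z)\tau_0(z)=\tau_0(z^{-1})\sK(z)$.
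If $g_l(x)=0$, then $W_0\oplus\cdots\oplus W_l$ is a $\B$ submodule of $\sV_x$.
If $g_l(x^{-1})=0$, then so is $W_{l+1}\oplus\cdots\oplus W_n$.
\end{lemma}

\begin{proof}
The vectors $\phi_\pm(0)$ are eigenvectors of $\tau_n$.
By (\ref{t}), $t_jw_\varepsilon=0$ if $\varepsilon_j=\varepsilon_{j+1}$.
Otherwise we use
\[
\phi_+(h-1)\ot\phi_-(h)-\phi_-(h+1)\ot\phi_+(h)=-(u_h+u_h^{-1})\,\varsigma.
\]
It shows that $t_jw_\varepsilon$ is a multiple of $w_\varepsilon-w_{\varepsilon'}$,
where $\varepsilon'$ is $\varepsilon$ with the entries $j,j+1$ interchanged.
So each $W_l$ is stable under $t_1,\ldots,t_{n-1},\tau_n$.

Fix $\varepsilon_2,\ldots,\varepsilon_n$ with $l$ plus signs.
The two vectors $w_\varepsilon$ with $\varepsilon_1=+1$ and $\varepsilon_1=-1$
lie in $W_{l+1}$ and $W_l$. They span a plane stable under $\tau_0(z)$,
which we identify with $\kk^2$ so that they become $\phi_\pm=\phi_\pm(2l-n+1)$.
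A direct computation gives
\begin{equation}\label{gg}
{}^t\phi_+\,\tau_0(z)\,\phi_-=g_l(z),\qquad
{}^t\phi_-\,\tau_0(z)\,\phi_+=g_l(z^{-1}).
\end{equation}
On this plane $\sK(z)$ is symmetric, and $\tau_0(z^{-1})$ is the transpose of $\tau_0(z)$.
The desired relation thus says that $\sK(z)\tau_0(z)$ is symmetric.
By (\ref{gg}) this means $\rho_{l+1}(z)g_l(z)=\rho_l(z)g_l(z^{-1})$, which is true.
Finally, by (\ref{gg}), $\tau_0(x)$ preserves $\kk\phi_-$ if $g_l(x)=0$
and preserves $\kk\phi_+$ if $g_l(x^{-1})=0$. This gives the submodules.
\end{proof}

{\em The case $(r,r')\ne(2,2)$.}
If $x\in\E_0$, then $\sV_x$ is reducible by Lemma \ref{le:sp}.
Suppose that $x\notin\E_0$. Then $\sK_x=\sK(x)$ is invertible,
and it is a scalar if $x=\pm1$.
By Theorem \ref{th:one}, $\sV_x$ is irreducible, except possibly when
$x=\pm\I$ and $(r,r')\ne(1,1)$.
Let $x=\pm\I$. If $r=2$, then $\tau_0(x^{-1})=-\tau_0(x)$.
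So $\sK_x$ anticommutes with $\tau_0(x)$ and is not a scalar.
If $(r,r')=(1,2)$, then $\sK_x$ commutes with $\tau_n$ whereas $\Pi$
anticommutes with it, so $\sK_x$ is not a multiple of $\Pi$.
In both cases $\sV_x$ is reducible by Theorem \ref{th:one} (ii).

{\em The case $(r,r')=(2,2)$.}
Here $a=a'=1$. Then $\Pi w_\varepsilon=w_{-\varepsilon}$ and
$g_{n-1-l}(z)=-g_l(z^{-1})$, so $\rho_{n-l}=(-1)^n\rho_l$.
Thus $\sK(z)$ maps $\sV^\sigma_z$ to $\sV^{(-1)^n\sigma}_{z^{-1}}$.
It commutes with $\tau_n$, which interchanges $\sV^+$ and $\sV^-$.
Hence both blocks of $\sK_x$ are nonzero. Moreover, if one block is invertible,
or is a scalar, then so is $\sK_x$ on all of $\sV_x$.

Now $\sK_x$ is invertible if and only if every ratio
\[
\frac{\rho_{l+1}(z)}{\rho_l(z)}=\frac{u^2-z^2}{u^2z^2-1}\qquad(u=q^{2l-n+1})
\]
is finite and nonzero at $z=x$. The ratio is $-1$ when $u=1$.
So the condition is $x^2\ne q^{\pm2(n-1-2j)}$ for $0\le j<\frac{n-1}2$.
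Case (ii) of Theorem \ref{th:one} occurs only when $n$ is even and $x^4=1$.
All the ratios are then $1$ if $x^2=1$, and $-1$ if $x^2=-1$.
So $\sK_x$ is a scalar in the former case and is not in the latter.
This completes the proof of Theorem \ref{th:exp}. \qed

\section{Summary}\label{s:sum}

We have obtained an exact irreducibility criterion over an Onsager coideal
for tensor products of fundamental representations.
It holds in every affine type and with any finite dimensional irreducible
boundary module (Theorems \ref{th:one} and \ref{th:many}).
For the coideals of \cite{KOY}, and for their extension by the continuous
boundary parameters $a,a'$, it becomes the explicit list in Theorem \ref{th:exp}.

The criterion also applies to each nontrivial real module $V(x)$ outside the finitely many
values of $x$ at which it is not admissible. We have not settled those values.
For $A^{(1)}_1$ with a one dimensional boundary module they are covered by \cite{IT},
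which treats all higher spin evaluation modules.
In higher rank, a criterion valid for all irreducible $U_p$ modules remains to be found.

\end{document}
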